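\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Stretch Factor of the Delaunay Triangulation Is Less Than 1.594}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stretch factor of a Delaunay triangulation is the largest ratio between the distance of two vertices along its edges and their Euclidean distance. We prove that it is always less than $1.594$. The best previous upper bound was $1.5949$, due to Mo, Cheng and Ding (2026), and the best lower bound is $1.5932$, so the gap is more than halved. Our bound holds for every chain of disks, and we give a chain whose stretch factor exceeds $1.5934$. The main step shows that in an extremal chain every chord shared by two consecutive disks lies on a shortest path. This reduces the problem to inequalities for one function of one variable.
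\end{abstract}

\section{Introduction}

Fix a finite set $S$ of points in the plane. A triangulation of $S$ is \emph{Delaunay} if no point of $S$ lies in the open circumdisk of any of its triangles. Its \emph{stretch factor} is the smallest $t$ such that any $u,v\in S$ are joined along its edges by a path of length at most $t\|uv\|$.

The worst-case stretch factor has been studied since the 1980s. Chew~\cite{chew} gave the lower bound $\pi/2$. Bose et al.~\cite{bose} raised it to $1.5846$, and Xia and Zhang~\cite{xz} to $1.5932$. The first upper bound, about $5.08$, is due to Dobkin, Friedman and Supowit~\cite{dfs}. Keil and Gutwin~\cite{kg} obtained $2.42$, and Xia~\cite{xia} obtained $1.998$ by passing from triangulations to chains of disks. Recently Mo, Cheng and Ding~\cite{mcd} reached $1.5949$ (more precisely, $1.59485994$), using interval arithmetic on about a million four-dimensional boxes.

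We prove the following. Chains are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Every chain of disks has stretch factor less than $\lambda=1.594$.
\end{theorem}
\begin{corollary}\label{cor:main}
Every Delaunay triangulation of a finite planar point set has stretch factor less than $1.594$.
\end{corollary}

In particular every finite planar point set has a plane $1.594$-spanner, and every spanner guarantee stated in terms of the Delaunay stretch factor improves accordingly (see~\cite{ns,mcd}). The constant in Theorem~\ref{thm:main} is within $0.0006$ of the best possible.

\begin{theorem}\label{thm:lower}
There is a chain of $15$ disks with stretch factor greater than $1.5934$.
\end{theorem}

We take from Xia~\cite{xia} the chains, the use of a potential, and the reduction to chains whose two sides are both shortest paths. As in~\cite{mcd}, we measure progress by the point where a chord crosses $\overline{uv}$, and we move the chord and the disk in separate stages. Chords lying on shortest paths appear in the lower bound constructions of~\cite{bose,xz}. Our new ingredients are a second-variation argument showing that \emph{all} common chords of an extremal chain are of this kind, and a potential adapted to such chains. The numerical part of the upper bound is contained in two short tables.

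Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:extremal} and~\ref{sec:potential}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:concl} discusses what remains open. The tables are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $z_x,z_y$ for the coordinates of a point or vector $z$, and identify the plane with $\mathbb C$ when convenient. Let $\delta=0.7390851\ldots$ be the solution of $\cos\delta=\delta$.

\begin{definition}
A \emph{chain} is a sequence of closed disks $O_1,\dots,O_n$, with centers $o_i$ and radii $R_i$, together with \emph{terminals} $u\in\partial O_1$ and $v\in\partial O_n$, subject to the following conditions. Consecutive disks meet, and neither contains the other. The arcs $\partial O_i\cap O_{i-1}$ and $\partial O_i\cap O_{i+1}$ share at most endpoints. The terminals $u$ and $v$ are not interior to $O_2$ and $O_{n-1}$, respectively.

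Let $\partial O_i$ and $\partial O_{i+1}$ meet in $a_i$ and $b_i$, with $a_i$ on the left of $\overrightarrow{o_io_{i+1}}$. Following~\cite{mcd}, we call $\overline{a_ib_i}$ a \emph{gate}. Put $a_0=b_0=u$ and $a_n=b_n=v$. The part of $\partial O_i$ outside the neighboring disks consists of an arc $A_i$ from $a_{i-1}$ to $a_i$ and an arc $B_i$ from $b_{i-1}$ to $b_i$. Either may be a point. The curves $A_1\cdots A_n$ and $B_1\cdots B_n$ are the \emph{sides} of the chain.
\end{definition}

\begin{definition}
Let $P$ be a shortest path from $u$ to $v$ made of the arcs $A_i,B_i$ and the gates. Let $D$ be a shortest polyline from $u$ to $v$ that visits the gates in order. The \emph{stretch factor} of the chain is $|P|/|D|$. Let $\rho_n$ be its supremum over chains with at most $n$ disks. The chain is \emph{obstructed} if $D$ can be chosen to visit some gate at an endpoint.
\end{definition}

\begin{definition}
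The \emph{label} $d(z)$ of a point $z$ on a side is the length of that side from $u$ to $z$. A chain is \emph{balanced} if its sides have the same length $L$ and
\begin{equation}\label{eq:bal}
|d(a_i)-d(b_i)|\le\|a_ib_i\|\qquad(1\le i<n).
\end{equation}
Equivalently, both sides are shortest paths, so that $|P|=L$. A gate is \emph{tight} if equality holds in~\eqref{eq:bal}. A balanced chain is \emph{tight} if all its gates are.
\end{definition}

We use the finiteness of $\rho_n$ and the following facts from~\cite{xia} (Definition~3 and Propositions~1, 8 and~9 of the arXiv version, and their proofs).

\begin{proposition}[Xia]\label{prop:xia}
\begin{enumerate}
\item[(a)] Cut a chain at an endpoint $z$ of its $i$th gate into $(O_1,\dots,O_i)$, with terminals $u,z$, and $(O_{i+1},\dots,O_n)$, with terminals $z,v$. Then $|P|$ is at most the sum of the shortest path lengths of the two parts.
\item[(b)] In an unobstructed chain $D=\overline{uv}$. This segment crosses every gate, and the ray $\overrightarrow{uv}$ enters the disks in order.
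\item[(c)] If some chain has stretch factor at least $\tau$, then among such chains with the fewest disks there is an unobstructed balanced one.
\end{enumerate}
\end{proposition}

We place an unobstructed chain so that $\overrightarrow{uv}$ runs along the $x$-axis from left to right. Apart from the terminals, the arcs $A_i$ then lie above the axis and the arcs $B_i$ below it.

\begin{definition}
Let $\overline{ab}$ be a chord of a disk with center $o$ and radius $R$. Let $w$ be its half-length, $c$ its midpoint, and $\nu$ the unit normal that has $a$ on its left. The \emph{angle} $\sigma\in[-\pi/2,\pi/2]$ of the chord in this disk is given by
\[
w=R\cos\sigma,\qquad c=o+(R\sin\sigma)\,\nu .
\]
Let $\sigma_i$ and $\sigma_i'$ be the angles of $\overline{a_{i-1}b_{i-1}}$ and $\overline{a_ib_i}$ in $O_i$, with $\sigma_1=-\pi/2$ and $\sigma_n'=\pi/2$. Then
\begin{equation}\label{eq:arcs}
|A_i|+|B_i|=2R_i(\sigma_i'-\sigma_i),\qquad \sigma_{i+1}<\sigma_i'.
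\end{equation}
\end{definition}

\section{An Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

The first lemma allows us to ignore all chains that are not tight.

\begin{lemma}[Proof in Section~\ref{sec:extremal}]\label{lem:tight}
If $\rho_n>\rho_{n-1}$, then $\rho_n$ is attained by an unobstructed tight chain.
\end{lemma}

A tight chain can be swept from $u$ to $v$ by tight chords. We attach a potential to the moving chord and show that it decreases. The potential is built from the function $\Gamma$ of the next lemma. Put
\[
\psi_0=-0.88,\qquad I=[-0.88,0.88],\qquad m(s)=\frac{1-s^{-2}\sin^2 s}{\cos^2(s/2)} .
\]
Given $\Gamma$ on $I$, write $G=-\Gamma'$ and $\Psi(\psi)=\Gamma(\psi)+2+2\lambda\sin\psi$. Let $\Psi^+=\max(\Psi,0)$ on $I$, and let $\Psi^+=0$ to the left of $I$.

\begin{lemma}[Proof in the appendix]\label{lem:gamma}
There is a positive $C^1$ function $\Gamma$ on $I$ with the following properties.
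\begin{enumerate}
\item[(i)] $G$ is convex and nonincreasing, $G(\psi_0)=0.828$, and $G=0$ on $[0.45,0.88]$. Moreover $\Gamma(\psi_0)=-1-\lambda\sin\psi_0<0.23$, $\Gamma(-0.68)<0.13$, $G(-0.68)<0.37$ and $\Psi(-0.739)<0$.
\item[(ii)] For $\psi_0\le\psi\le0.45$ and $0\le\sigma<\pi/2$,
\[
H(\psi,\sigma):=(1-\sin\sigma)\bigl(1-\lambda\cos(\psi-\sigma)\bigr)-\Gamma(\psi)\sin\sigma-G(\psi)\sin\sigma\cos\sigma<0 .
\]
\item[(iii)] If $0<r\le1$, $0<s<\pi$ and $4r/(1+r)^2=m(s)$, then there is $\psi^*\in[\psi_0,-0.739]$ with
\begin{align}
r\Psi^+(-\psi^*-s)&\le-\Psi(\psi^*),\label{eq:C}\\
r\Psi^+(-\psi-s)&\le\Gamma(\psi)\qquad(\psi^*\le\psi\le0.45).\label{eq:F}
\end{align}
\end{enumerate}
\end{lemma}

Since $\lambda\cos\psi>1>G(\psi)$ on $I$, property (i) gives
\begin{equation}\label{eq:pos}
\Gamma(\psi)+1+\lambda\sin\psi\ge0\quad\text{on $I$, with equality only at }\psi_0 .
\end{equation}
Put $\omega(\sigma)=\max\{\sigma/2,-\arcsin(1/\lambda)\}$. For $0\le x\le1$ define
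\begin{equation}\label{eq:X}
X(x,\sigma)=\min\Bigl\{\min_{\psi\in I}\bigl[\Gamma(\psi)+x(1+\lambda\sin\psi)\bigr],\ \ x\bigl(1+\lambda\sin\omega(\sigma)\bigr)\Bigr\}.
\end{equation}
By~\eqref{eq:pos}, $X\ge0$ here and $X(1,\sigma)=0$. Extend $X$ to $1\le x\le2$ by
\begin{equation}\label{eq:odd}
X(x,\sigma)=-X(2-x,-\sigma).
\end{equation}
The extended function is continuous, and it is nondecreasing in $\sigma$.

\begin{definition}
A \emph{position} in an unobstructed tight chain is a disk $O_i$ with a chord $\overline{ab}$ such that $a\in A_i$, $b\in B_i$ and $|d(a)-d(b)|=\|ab\|=2w$. Its \emph{sign} is that of $d(a)-d(b)$. Let $\sigma$ be the angle of the chord in $O_i$, and let $p$ be the point where the chord meets $\overline{uv}$. Extend $d$ linearly along the chord, and let $xw$ be the distance from $p$ to the endpoint with the larger label. The \emph{potential} of the position is
\[
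V=d(p)-\lambda\|up\|+wX(x,\sigma).
\]
\end{definition}

The potential is $0$ when the chord shrinks to $u$, and $L-\lambda\|uv\|$ when it shrinks to $v$. Its decrease gives the remaining lemma.

\begin{lemma}[Proof in Section~\ref{sec:potential}]\label{lem:bound}
Every unobstructed tight chain satisfies $L<\lambda\|uv\|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\rho_1=\pi/2<\lambda$. For $n\ge2$, either $\rho_n=\rho_{n-1}$, or $\rho_n<\lambda$ by Lemmas~\ref{lem:tight} and~\ref{lem:bound}. By induction $\rho_n<\lambda$ for all $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
This is the reduction of~\cite{xia}. It suffices to treat $u,v\in S$ such that $\overline{uv}$ is not an edge and contains no other point of $S$. List the circumdisks of the triangles crossed by $\overline{uv}$, and merge equal consecutive disks. The result is a chain with $D=\overline{uv}$. Its gates are edges of the triangulation, and each of its arcs has an inscribed path of edges with the same endpoints. So the triangulation contains a path from $u$ to $v$ of length at most $|P|<\lambda\|uv\|$.
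\end{proof}

\section{Proof of Lemma~\ref{lem:tight}}\label{sec:extremal}

Write $\Lambda=\rho_n>\rho_{n-1}$. We first find an extremal chain, and then show that it could be improved if one of its gates were not tight.

\begin{proposition}\label{prop:exist}
Some unobstructed balanced chain of $n$ disks has stretch factor $\Lambda$ and satisfies $|A_i|+|B_i|>0$ for all $i$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:xia}(c) there are unobstructed balanced chains of $n$ disks whose stretch factors tend to $\Lambda$. Normalize them so that $u=0$ and $L=1$.

The function $(\sigma+\pi/2)/\cos\sigma$ is increasing, so $R_{i+1}(\sigma_{i+1}+\pi/2)\le R_i(\sigma_i'+\pi/2)$. By~\eqref{eq:arcs} and induction, $R_i(\sigma_i'+\pi/2)\le\frac12\sum_{j\le i}(|A_j|+|B_j|)$. In the same way $R_i(\pi/2-\sigma_i')\le\frac12\sum_{j>i}(|A_j|+|B_j|)$. Hence $\pi R_i\le1$, and we may pass to a subsequence along which all disks and arcs converge.

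If $D$ visits a gate at distance $\varepsilon$ from an endpoint, Proposition~\ref{prop:xia}(a) gives
\begin{equation}\label{eq:split}
1\le\rho_{n-1}(|D|+2\varepsilon).
\end{equation}
Since $|D|\to1/\Lambda$, no gate shrinks to a point. The limit is therefore a balanced chain with stretch factor $\Lambda$, except that consecutive disks might coincide. Merging two such disks, or deleting a disk with $|A_i|=|B_i|=0$, preserves balance and $L$ and does not increase $|D|$. As $\Lambda>\rho_{n-1}$, neither situation occurs. Finally, \eqref{eq:split} with $\varepsilon=0$ shows that the limit is unobstructed.
\end{proof}

\begin{proposition}
Every gate of this chain is tight.
\end{proposition}
\begin{proof}
Suppose that $\overline{ab}=\overline{a_ib_i}$ is not tight. We keep this gate fixed in the plane and deform the \emph{past} $(u,O_1,\dots,O_i)$ and the \emph{future} $(O_{i+1},\dots,O_n,v)$ separately. Everything said about the past applies to the future after reversing the chain.

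Let $\tilde d(a),\tilde d(b)$ be the lengths of the sides from $a,b$ to $v$. Put $\Delta=d(a)-d(b)$ and $\tilde\Delta=\tilde d(b)-\tilde d(a)$. Each deformation of the past used below acts by one similarity on $u$, the earlier disks and the earlier gates, so it preserves~\eqref{eq:bal} at those gates. A slightly deformed past and future with $\Delta=\tilde\Delta$ thus form an unobstructed balanced chain. Consequently
\begin{equation}\label{eq:max}
L-\Lambda\|uv\|\le0,
\end{equation}
with equality before the deformation. For a real number $q$, to be chosen, put
\begin{align*}
E&=q\,d(a)+(1-q)\,d(b),& J&=E-\Lambda(b-u)_x,\\
\tilde E&=q\,\tilde d(a)+(1-q)\,\tilde d(b),& \tilde J&=\tilde E-\Lambda(v-b)_x .
\end{align*}
When $\Delta=\tilde\Delta$ we have $L=E+\tilde E$. In particular $J+\tilde J=0$ before the deformation.

Write $R=R_i$ and $\sigma=\sigma_i'$. The \emph{basic deformation} of the past is defined as follows.
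\begin{itemize}
\item If neither $A_i$ nor $B_i$ is a point, rotate $u,O_1,\dots,O_{i-1}$ about $o_i$. With the angle of rotation as parameter, $\Delta'=2R$.
\item If $B_i$ is a point, move $a$ along $\partial O_i$, and then apply to the whole past the similarity that returns the new chord to $\overline{ab}$. With $\sigma$ as parameter, $\Delta'=\Delta\tan\sigma+2R$. This is positive because $|\Delta|<2R\cos\sigma$.
\item If $A_i$ is a point, use the mirror image of the preceding deformation.
\end{itemize}
These deformations are possible in both directions. Since $\Delta'\ne0$, we can choose $q$ so that $J'=0$ along the basic deformation. Run the basic deformations of past and future together, keeping $\Delta=\tilde\Delta$. Then~\eqref{eq:max} gives $\tilde J'=0$ along that of the future. Any other deformation of the past can also be paired with the basic deformation of the future. So it has $J'\le0$, and $J'=0$ if it is possible in both directions.

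We claim that along the basic deformation
\begin{equation}\label{eq:claim}
J''>0\qquad\text{and}\qquad(\Lambda u_y')^2<E\,J''.
\end{equation}
These inequalities do not depend on the choice of parameter, since $J'=0$. They imply $E>0$. Assume them and their counterparts for the future, and use $\Delta=\tilde\Delta$ as the common parameter. By the Cauchy--Schwarz inequality,
\[
\Lambda^2(v_y'-u_y')^2<(E+\tilde E)(J''+\tilde J'')=\Lambda\|uv\|\,(J''+\tilde J'').
\]
Hence
\[
(L-\Lambda\|uv\|)''=J''+\tilde J''-\Lambda\frac{(v_y'-u_y')^2}{\|uv\|}>0,
\]
which contradicts~\eqref{eq:max}. It remains to prove~\eqref{eq:claim}.

\medskip\noindent\emph{Case 1: neither arc is a point.} Put $N=(o_i-u)_x$, which is positive by Proposition~\ref{prop:xia}(b). Along the rotation $E$ is affine, $J''=\Lambda N$ and $|u_y'|=N$. So we need $E>\Lambda N$.

Let $c$ be the midpoint of the gate, $w$ its half-length, and $\theta$ the direction of its normal. Put $\mu=(E-\Lambda(c-u)_x)/w$ and
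\[
\Sigma(t)=\Lambda\cos\theta\cos t-\mu\sin t .
\]
Advance $a$ and $b$ equally along $\partial O_i$, and return the chord to $\overline{ab}$ by a similarity. This is possible in the forward direction whatever the arcs are. Along this deformation
\[
E-\Lambda(c-u)_x=\frac{w}{\cos\sigma}\,(\text{const}+\sigma-\Lambda\cos\theta\sin\sigma),
\]
so $J'=R(1-\Sigma(\sigma))$. In the present case both directions are possible, so $\Sigma(\sigma_i')=1$. For the future, $\mu$ and $\sigma$ are replaced by $-\mu$ and $-\sigma_{i+1}$, and the one-sided condition gives $\Sigma(\sigma_{i+1})\ge1$.

A sinusoid that is positive at both ends of an interval shorter than $\pi$ is strictly concave on that interval. Hence $\Sigma'(\sigma)<0$, and
\[
E-\Lambda N=w\mu+\Lambda R\sin\sigma\cos\theta=-R\,\Sigma'(\sigma)>0 .
\]

\noindent\emph{Case 2: $B_i$ is a point.} (The case of $A_i$ is its mirror image.) Here $i\ge2$ and $b_{i-1}=b$. Let $h>0$ be the depth of $b$ below the axis. Along the basic deformation there is a constant $\zeta\in\mathbb C$ with
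\[
b-u=\frac{e^{\mathrm i\sigma}\zeta}{\cos\sigma},\qquad
J\cos\sigma=\text{const}+2qw\sigma-\Lambda\operatorname{Re}(e^{\mathrm i\sigma}\zeta).
\]
Differentiate the first identity once and the second twice. Using $J'=0$, we get
\[
-u_y'=N:=(b-u)_x-h\tan\sigma,\qquad J''=J+\Lambda(b-u)_x=E .
\]
It therefore suffices to prove $0\le\Lambda N<E$.

Let $z$ be the point where the axis enters $O_i$, and put $\alpha=\pi/2-\sigma$. The inscribed angle $\angle azb$ equals $\alpha$, so $b-z$ has direction in $(-\alpha,0)$. By Proposition~\ref{prop:xia}(b), $z-u$ is a nonnegative real number. Both vectors have nonnegative inner product with $e^{\mathrm i\sigma}$. Hence $N\cos\sigma=(b-u)\cdot e^{\mathrm i\sigma}\ge0$.

For the other inequality put $\gamma=\angle a_{i-1}ba$, $\ell_0=\|a_{i-1}b\|$ and $\ell=\|ab\|$. Then
\[
U:=|A_i|=\frac{\gamma}{\sin\gamma}\sqrt{\ell_0^2+\ell^2-2\ell_0\ell\cos\gamma}.
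\]
Rotate or scale $u,O_1,\dots,O_{i-1}$ about $b$, and let $\partial O_i$ be the circle through $a_{i-1},b,a$. Both deformations are possible in both directions. As $U$ is homogeneous of degree one in $(\ell_0,\ell)$, the two conditions $J'=0$ read
\[
qU_\gamma=\Lambda h,\qquad J=q\,\ell U_\ell ,
\]
where subscripts denote partial derivatives. The triangle $a_{i-1}ba$ has angle $\alpha$ at $a_{i-1}$ and angle $\phi=\pi-\alpha-\gamma$ at $a$. Therefore
\[
\ell U_\ell=\frac{\ell\gamma\cos\phi}{\sin\gamma},\qquad
U_\gamma=\frac{\ell\gamma\sin\phi}{\sin\gamma}+2R(1-\gamma\cot\gamma)>0 ,
\]
and in particular $q>0$. Since $\ell=2R\sin\alpha$ and $\tan\sigma=\cot\alpha>-\cot\gamma$,
\[
E-\Lambda N=q(\ell U_\ell+U_\gamma\cot\alpha)
=2qR\bigl(\gamma+(1-\gamma\cot\gamma)\cot\alpha\bigr)
>2qR\,\frac{\gamma-\sin\gamma\cos\gamma}{\sin^2\gamma}>0 .
\]
This proves~\eqref{eq:claim}, and with it Lemma~\ref{lem:tight}.
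\end{proof}

\section{Proof of Lemma~\ref{lem:bound}}\label{sec:potential}

We pass from one position to another by three kinds of moves. Let $R$ be the radius of the current disk.
\begin{itemize}
\item A \emph{push} keeps the gate $\overline{a_ib_i}$ and replaces $O_i$ by $O_{i+1}$.
\item A \emph{slide} keeps the disk and the sign, and increases $\sigma$. If the sign is positive, $a$ and $b$ advance at speeds $R(1-\sin\sigma)$ and $R(1+\sin\sigma)$, which preserves $d(a)-d(b)=2R\cos\sigma$. If the sign is negative, the two speeds are exchanged.
\item A \emph{flip} keeps the disk and the endpoint with the larger label. The other endpoint advances until the chord is a position of the opposite sign. The new angle $\sigma^\circ$ is determined by $\sigma^\circ-\sigma=\cos\sigma+\cos\sigma^\circ$.
\end{itemize}
A position on $O_i$ is determined by its angle and its sign. If the two gates of $O_i$ have the same sign, or if one of them is a terminal, a slide joins them. Otherwise $|A_i|$ and $|B_i|$ differ by $2R(\cos\sigma_i+\cos\sigma_i')$, so~\eqref{eq:arcs} gives $\sigma_i'-\cos\sigma_i'\ge\sigma_i+\cos\sigma_i$. A flip from $\sigma_i$ then has $\sigma^\circ\le\sigma_i'$, and a slide completes the passage. Thus finitely many moves lead from $u$ to $v$, beginning with a slide.

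A push decreases $\sigma$ and changes nothing else, so it does not increase $V$. The lemma now follows from the next two propositions.

\begin{proposition}
$V$ strictly decreases during a slide.
\end{proposition}
\begin{proof}
During a slide $x$ is an analytic function of $\sigma$, so we may treat separately the intervals on which $x\le1$ and those on which $x\ge1$. Reversing the chain replaces $(x,\sigma)$ by $(2-x,-\sigma)$ and, by~\eqref{eq:odd}, replaces $V$ by $L-\lambda\|uv\|-V$. So we may assume $0<x\le1$. By reflection we may assume that the sign is positive. Write $S=\sin\sigma$ and $C=\cos\sigma$.

By~\eqref{eq:X}, $V$ is a minimum of functions of the form
\[
d(a)+wg+\lambda xw\sin\psi-\lambda\|up\|,
\]
in which either $\psi\in I$ is constant and $g=\Gamma(\psi)$, or $\psi=\omega(\sigma)$ and $g=0$. It suffices to show that a function attaining the minimum has negative right derivative with respect to $\sigma$.

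Let $\nu$ be the normal of the chord, and let $e$ be $\nu$ rotated by $-\psi$. Then $xw\sin\psi=(p-a)\cdot e$. The vector $\nu$ turns at rate $S$, the point $a$ moves in the direction of $\nu$ rotated by $-\sigma$, and $w'=-RS$. Also $p'\cdot e\le\|p'\|=\|up\|'$. Hence the derivative is at most $R$ times
\[
T=(1-S)\bigl(1-\lambda\cos(\psi-\sigma)\bigr)-Sg+\lambda xC(\psi'-S)\cos\psi .
\]
If $\psi'=0$ and $g=-1-\lambda\sin\psi$, this simplifies to
\begin{equation}\label{eq:flat}
T=1+\lambda S^2\sin\psi-\lambda C\bigl(1-S(1-x)\bigr)\cos\psi .
\end{equation}
If in addition $S\le0$, $\lambda\sin\psi\le-1$ and $\lambda\cos\psi>1$, then~\eqref{eq:flat} gives $T<C^2-C\le0$.

\medskip\noindent\emph{Case 1: $g=\Gamma(\psi)$.} Since $\psi$ minimizes $\Gamma(\psi)+\lambda x\sin\psi$, we have $\psi<0.45$ and $\lambda x\cos\psi\ge G(\psi)$, with equality unless $\psi=\psi_0$. If $\sigma\ge0$, then $T\le H(\psi,\sigma)<0$ by Lemma~\ref{lem:gamma}(ii). If $\sigma<0$ and $\psi=\psi_0$, then~\eqref{eq:flat} applies.

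Now let $\sigma<0$ and $\psi>\psi_0$, so that $T=H(\psi,\sigma)$. Comparing the two terms in~\eqref{eq:X} gives
\[
0<\Gamma(\psi)+x(1+\lambda\sin\psi)\le x(1+\lambda\sin\omega(\sigma)).
\]
Hence $\omega(\sigma)=\sigma/2>-\arcsin(1/\lambda)>-0.68$ and $\psi<\sigma/2$. Each of the three terms of $H(\cdot,\sigma)$ is convex on $[\psi_0,\sigma/2]$, so it is enough to check the endpoints. At $\psi_0$ we use~\eqref{eq:flat} with $x=G(\psi_0)/(\lambda\cos\psi_0)<1$. At $\sigma/2$ we have $\lambda\cos(\sigma/2)>\sqrt{\lambda^2-1}>1.24$, so
\[
H(\sigma/2,\sigma)\le-0.24(1+|S|)+0.13|S|+0.37/2<0 .
\]

\noindent\emph{Case 2: $g=0$.} If $\sigma/2<-\arcsin(1/\lambda)$, then~\eqref{eq:flat} applies. Otherwise $\psi=\sigma/2$ and $\psi'=1/2$. As $\frac12-S\le\frac34(1-S)$, it suffices to show
\begin{equation}\label{eq:half}
\lambda\cos\psi\,\bigl(1-\tfrac34x\cos2\psi\bigr)>1 .
\end{equation}
Comparison with the term $\psi_0$ in~\eqref{eq:X} gives $x(1+\lambda\sin\psi)\le0.23(1-x)$, that is, $x\le0.23/(1.23+\lambda\sin\psi)$.

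If $0\le\psi\le\pi/4$, then $x<0.2$, and the left side of~\eqref{eq:half} is at least $\lambda\cos\psi\,(1.15-0.3\cos^2\psi)\ge\lambda/\sqrt2>1$. If $\psi<0$, put $z=-\sin\psi\le1/\lambda$. Then
\[
x\cos2\psi\le\frac{0.23(1-2z^2)}{1.23-\lambda z}.
\]
Clearing denominators shows that this fraction is at most $0.27$, and at most $0.25$ when $z\ge0.6$. So the left side of~\eqref{eq:half} is at least $0.8\lambda\cdot0.7975>1$ for $z\le0.6$, and at least $1.24\cdot0.8125>1$ for $z\ge0.6$.
\end{proof}

\begin{proposition}
A flip does not increase $V$.
\end{proposition}
\begin{proof}
By reflection, assume that $b$ is the fixed endpoint. Index the old and new chords by $1$ and $2$, and put $\sigma_1=-\sigma$ and $\sigma_2=\sigma^\circ$ in this proof. Then $w_j=R\cos\sigma_j$, and the angle between the two chords at $b$ is
\[
s=\sigma_1+\sigma_2=\cos\sigma_1+\cos\sigma_2\le2\delta .
\]
The last inequality holds because $s\le2\cos(s/2)$. Let $p_j$ be the crossing points, and put $y_j=\|bp_j\|/w_j$. By~\eqref{eq:odd}, the change in $V$ is
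\[
\sum_{j=1,2}w_j\bigl(y_j+X(2-y_j,\sigma_j)\bigr)-\lambda\|p_1p_2\| .
\]
If $\psi_1+\psi_2=-s$, there is a unit vector from which the two chords, directed away from $b$, make angles $\pi/2-\psi_1$ and $\pi/2+\psi_2$. Projecting onto it gives $\|p_1p_2\|\ge-\sum_j y_jw_j\sin\psi_j$. So it suffices to find $\psi_1,\psi_2$ with sum $-s$ such that
\begin{equation}\label{eq:flip}
w_1K_1(\psi_1)+w_2K_2(\psi_2)\le0,\qquad K_j(\psi):=y_j(1+\lambda\sin\psi)+X(2-y_j,\sigma_j).
\end{equation}

This statement is symmetric in the two indices, so assume $\sigma_1\le\sigma_2$. Then $\sigma_1\le\delta\le\sigma_2$ and $r:=w_2/w_1\le1$. The triangle spanned by the two chords has third side $2R\sin s$, where $R=(w_1+w_2)/s$. The law of cosines therefore gives $4r/(1+r)^2=m(s)$. Take $\psi^*$ from Lemma~\ref{lem:gamma}(iii).

Let $\psi\in I$. If $y_j\ge1$, then $K_j(\psi)\le\Psi(\psi)$ by~\eqref{eq:X}. If $y_j<1$, then $K_j(\psi)\le y_j(1+\lambda\sin\psi)\le\Psi^+(\psi)$ by~\eqref{eq:pos}. Since $K_j$ increases with $\sin\psi$ and $\Psi^+(-0.739)=0$, we conclude that
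\[
K_2(\psi)\le\Psi^+(\psi)\qquad(-2.4\le\psi\le0.88).
\]
All values of $\psi_2$ chosen below lie in this range.

If $y_1\ge1$, take $\psi_1=\psi^*$. Then~\eqref{eq:flip} follows from~\eqref{eq:C}. If $y_1<1$, then
\[
K_1(\psi_1)=y_1(1+\lambda\sin\psi_1)-X(y_1,-\sigma_1),
\]
and we consider which term attains the minimum in~\eqref{eq:X}.
\begin{itemize}
\item \emph{A term with $\psi\ge\psi^*$.} As before, $\psi<0.45$. Take $\psi_1=\psi$. Then $K_1(\psi_1)=-\Gamma(\psi)$, and~\eqref{eq:F} applies.
\item \emph{A term with $\psi<\psi^*$.} Take $\psi_1=\psi^*$. Using~\eqref{eq:pos} twice,
\[
K_1(\psi^*)\le\lambda(\sin\psi^*-\sin\psi)-\Gamma(\psi)\le1+\lambda\sin\psi^*\le\Psi(\psi^*),
\]
and~\eqref{eq:C} applies.
\item \emph{The last term.} Take $\psi_1=\omega(-\sigma_1)=-\sigma_1/2$, so that $K_1(\psi_1)=0$ and $-\psi_2=s-\sigma_1/2$. If $\sigma_1\ge0$, then $-\psi_2\ge\sigma_2\ge\delta$. If $\sigma_1<0$, then $-\psi_2\ge\cos\sigma_1+|\sigma_1|/2\ge\pi/4$. In both cases $\Psi^+(\psi_2)=0$.\qedhere
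\end{itemize}
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We build a tight chain $O_{-7},\dots,O_7$ that is symmetric about a vertical line. The middle disk $O_0$ has radius $1$. It carries a flip about its lowest point, from angle $-\delta$ to angle $\delta$. The disks $O_1,\dots,O_4$ carry slides, $O_5$ and $O_6$ carry flips, and $O_7$ carries a slide that ends at $v$.

Table~\ref{tab:chain} prescribes $\alpha_i=\pi/2-\sigma_i$ and $\alpha_i'=\pi/2-\sigma_i'$. Here $\beta=0.0413278\ldots$ solves $\beta+\sin\beta=0.8-\sin0.8$, which is the condition for a flip. These angles determine
\[
R_{i+1}=R_i\frac{\sin\alpha_i'}{\sin\alpha_{i+1}},\qquad
\ell_i:=\|o_io_{i+1}\|=R_i\cos\alpha_i'-R_{i+1}\cos\alpha_{i+1},\qquad \ell_7:=\|o_7v\|=R_7 .
\]
Let $\theta_i$ be the direction of the segment of length $\ell_i$. Then $\theta_0=-\delta$. Each slide adds $\sin\alpha_i-\sin\alpha_i'$ to the direction, and the two flips add $0.8-\beta$ and $-(0.8-\beta)$.

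\begin{table}[ht]\centering\small
\begin{tabular}{c|cc|crcc}
$i$&$\alpha_i$&$\alpha_i'$&$R_i$&\multicolumn{1}{c}{$\theta_i$}&$\ell_i$&$x$\\\hline
0&&$\pi/2-\delta$&1&$-0.7390851$&0.2880879&0.36\\
1&1.09&0.92&0.8335920&$-0.6480598$&0.0406923&0.26\\
2&0.96&0.82&0.8095874&$-0.5600141$&0.0427198&0.19\\
3&0.86&0.73&0.7810679&$-0.4690412$&0.0448683&0.14\\
4&0.77&0.65&0.7482317&$-0.3780924$&0.1558701&0.11\\
5&0.8&$\beta$&0.6312341&$0.3805798$&0.6053657&0.11\\
6&0.8&$\beta$&0.0363559&$-0.3780924$&0.0348660&0.12\\
7&0.8&0&0.0020939&$0.3392637$&0.0020939&
\end{tabular}
\caption{The right half of the chain.}\label{tab:chain}
\end{table}

The last column gives the value of $x$ at which the horizontal line $uv$ crosses the $i$th gate. All values lie in $(0,2)$, so $D=\overline{uv}$. By~\eqref{eq:arcs},
\[
\tfrac12L=\delta+\sum_{i=1}^7R_i(\alpha_i-\alpha_i')>1.69362,\qquad
\tfrac12\|uv\|=\sum_{i=0}^7\ell_i\cos\theta_i<1.06288 .
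\]
The quotient exceeds $1.5934$.\qed

\section{Conclusions}\label{sec:concl}

The worst-case stretch factor of chains lies in $(1.5934,1.594]$. Together with~\cite{xz}, our bound places that of Delaunay triangulations in $[1.5932,1.594]$. We have not converted the chain of Theorem~\ref{thm:lower} into a point set, and we have not determined either constant exactly.

Lemma~\ref{lem:tight} loses nothing, so the exact constant for chains is the supremum over tight chains. Solving the inequalities of Lemma~\ref{lem:gamma} numerically without slack suggests a value near $1.5935$. It also suggests that the limiting chain is mirror symmetric and approaches each terminal through infinitely many flips at geometrically decreasing scales. We leave both statements as conjectures.

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:gamma}}

The numerical values in this paper were obtained by direct evaluation to about six digits, without a computer program. Bounds are rounded in the safe direction.

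\subsection{The function $\Gamma$ and property (i)}

Let $G$ be the piecewise linear function through the points $(\psi_k,G_k)$ of Table~\ref{tab:gamma}, with $G=0$ beyond $0.45$. Define
\[
\Gamma(\psi)=\lambda\sin0.88-1-\int_{\psi_0}^{\psi}G .
\]
Property (i) can be read off the table. In particular the slopes of $G$ increase from $-4.95$ to $0$, and $\Psi(-0.739)=-0.00008\ldots$ On each interval $[\psi_k,\psi_{k+1}]$ the second derivative $\Gamma''$ is constant, and
\begin{equation}\label{eq:eta}
\tfrac18(\psi_{k+1}-\psi_k)^2\bigl(\Gamma''+0.18|\psi_k|^3\bigr)\le\eta:=0.00026 .
\end{equation}
The table also lists numbers $T_k$ and $F_k$, explained below, which satisfy
\begin{equation}\label{eq:rows}
\max(T_k,F_k)<\Gamma(\psi_k)-\eta .
\end{equation}

\begin{table}[ht]\centering\small
\begin{tabular}{lcc|cc|cc}
\multicolumn{1}{c}{$\psi_k$}&$G_k$&$\Gamma(\psi_k)$&$T_k$&$\alpha$&$F_k$&$s$\\\hline
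$-0.88$&0.8280&0.228558&0.20300&1.42&0.22811&1.33\\
$-0.86$&0.7290&0.212988&0.18100&1.34&0.21245&1.26\\
$-0.84$&0.6365&0.199333&0.19000&1.27&0.19895&1.22\\
$-0.815$&0.5607&0.184368&0.18398&1.21&0.18395&1.17\\
$-0.79$&0.5088&0.170999&0.17068&1.16&0.17049&1.14\\
$-0.76$&0.4580&0.156497&0.15613&1.10&0.15593&1.10\\
$-0.73$&0.4155&0.143395&0.14308&1.05&0.14280&1.06\\
$-0.70$&0.3791&0.131476&0.13117&1.01&0.13088&1.03\\
$-0.66$&0.3376&0.117142&0.11680&0.96&0.11655&0.99\\
$-0.62$&0.3021&0.104348&0.10400&0.91&0.10379&0.95\\
$-0.58$&0.2712&0.092882&0.09254&0.86&0.09235&0.92\\
$-0.53$&0.2376&0.080162&0.07988&0.81&0.07968&0.87\\
$-0.48$&0.2086&0.069007&0.06870&0.76&0.06857&0.83\\
$-0.42$&0.1785&0.057394&0.05707&0.71&0.05702&0.78\\
$-0.36$&0.1525&0.047464&0.04714&0.66&0.04713&0.74\\
$-0.29$&0.1264&0.037702&0.03736&0.60&0.03741&0.69\\
$-0.22$&0.1040&0.029638&0.02929&0.55&0.02934&0.64\\
$-0.14$&0.0835&0.022138&0.02119&0.49&0.02185&0.58\\
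$-0.05$&0.0615&0.015613&0.01532&0.43&0.01526&0.52\\
$\phantom{-}0.06$&0.0445&0.009783&0.00832&0.36&0.00936&0.44\\
$\phantom{-}0.18$&0.0290&0.005373&0.00390&0.28&0.00503&0.37\\
$\phantom{-}0.31$&0.0140&0.002578&0.00177&0.21&0.00220&0.28\\
$\phantom{-}0.45$&0&0.001598&0.00115&0.15&0.00067&0.19
\end{tabular}
\caption{The first two columns are exact and define $\Gamma$. The columns $\alpha$ and $s$ give the approximate locations of the critical points that determine $T_k$ and $F_k$.}\label{tab:gamma}
\end{table}

\subsection{Property (ii)}

For $\sigma=0$ we have $H=1-\lambda\cos\psi<0$. For $\sigma>0$ put $\alpha=\pi/2-\sigma$. Then $H/\sin\sigma=t(\psi,\alpha)-\Gamma(\psi)$, where
\[
t(\psi,\alpha)=(\sec\alpha-1)\bigl(1-\lambda\sin(\psi+\alpha)\bigr)-G(\psi)\sin\alpha .
\]
The number $T_k$ is an upper bound for $t(\psi_k,\cdot)$ on $(0,\pi/2)$. With $z=\tan(\alpha/2)$, this assertion is the quartic inequality
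\[
-T_k-2G_kz+2(1-\lambda\sin\psi_k)z^2-(4\lambda\cos\psi_k-2G_k)z^3+(2+2\lambda\sin\psi_k+T_k)z^4\le0
\]
on $[0,1]$. The quartic is negative at both endpoints and has a single local maximum between them. That maximum lies near the tabulated $\alpha$, and evaluating it confirms the bound.

Between the knots fix $\alpha$. The second derivative of $t-\Gamma$ in $\psi$ is $\lambda(\sec\alpha-1)\sin(\psi+\alpha)-\Gamma''$. Its first term is negative only if $\alpha<-\psi\le0.88$, and then it is at least
\[
-0.74\lambda\alpha^2(|\psi|-\alpha)\ge-0.18|\psi_k|^3 .
\]
By~\eqref{eq:eta}, $t-\Gamma$ exceeds its linear interpolant on $[\psi_k,\psi_{k+1}]$ by at most $\eta$. By~\eqref{eq:rows} it is negative.

\subsection{The relation between $r$ and $s$}

With $t=s/2$ we have $m(s)=\sec^2t-t^{-2}\sin^2t$. Coefficient by coefficient, the Taylor series of $\sec^2t$ dominates that of $\cosh^2t$, and hence that of $t^{-2}\sinh^2t$. So $m$ has nonnegative Taylor coefficients. Also $m(0)=0$ and $m(2\delta)=1$. Solving $4r/(1+r)^2=m(s)$ gives
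\[
r(s)=\frac{1-\sqrt{1-m(s)}}{1+\sqrt{1-m(s)}}=\sum_{j\ge1}\frac1{j+1}\binom{2j}{j}\Bigl(\frac{m(s)}4\Bigr)^j\qquad(0<s\le2\delta).
\]
Thus $r(s)$ has nonnegative Taylor coefficients too. In particular $r''$ is increasing, and the inverse function $s(r)$ is increasing and concave. We have $r(1.4)>0.45$.

For $0<s\le1.4$ we claim that
\begin{equation}\label{eq:Y}
1/r(s)\ge Y(s):=12/s^2-3.412-0.038s^2-r(s).
\end{equation}
Put $z=s^2\le1.96$. Since $1/r+r+2=4/m$, the claim says that
\[
2(1+\cos s)-(12-1.412z-0.038z^2)\,\frac{s^2-\sin^2s}{s^4}\ge0 .
\]
Truncate the alternating series of $\cos s$ after $z^5$, and that of the fraction after $z^4$. This bounds the left side from below by
\[
z(0.004-0.00486z+0.0017z^2-0.00009z^3)\ge z(0.004-0.00486z+0.00152z^2),
\]
and the last quadratic has negative discriminant. This proves~\eqref{eq:Y}. The function $Y$ decreases to $Y(1.4)>2.177$.

\subsection{Property (iii) for $r\le0.45$}

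Take $\psi^*=\psi_0$. Since $\Psi(\psi_0)=-\Gamma(\psi_0)$, only~\eqref{eq:F} needs proof. Let
\[
Q(y)=0.8125+2.766(y+0.4)+1.09(y+0.4)^2 .
\]
On $[-0.739,0.88]$ the second derivative of $Q-\Psi$ is increasing, so this function is first concave and then convex. It exceeds $0.0001$ at $-0.739$, and it exceeds $0.00005$ at its interior local minimum near $-0.4$. Hence $\Psi^+\le Q^+:=\max(Q,0)$.

The number $F_k$ satisfies
\begin{equation}\label{eq:Fk}
F_kY(s)-Q(-\psi_k-s)\ge0\qquad(0<s\le1.4).
\end{equation}
Indeed, the left side tends to $+\infty$ as $s\to0$. Its second derivative $F_k(72s^{-4}-0.076-r''(s))-2.18$ is decreasing, so it has at most one interior local minimum. Evaluation at that minimum, which lies near the tabulated $s$, and at $s=1.4$ confirms~\eqref{eq:Fk}.

By~\eqref{eq:Y}, \eqref{eq:Fk} and~\eqref{eq:rows}, we have $rQ^+(-\psi_k-s)\le F_k<\Gamma(\psi_k)-\eta$. The function $rQ^+(-\psi-s)$ is convex in $\psi$, and by~\eqref{eq:eta} $\Gamma$ lies at most $\eta$ below its linear interpolant. So~\eqref{eq:F} holds between the knots as well.

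\subsection{Property (iii) for $r\ge0.45$}

Each row of Table~\ref{tab:centre} gives angles $\psi^*,\chi\ge\psi_0$ with $-(\psi^*+\chi)\le s(r)$, and an upper bound for $Z=\Psi(\psi^*)+r\Psi^+(\chi)$.

\begin{table}[ht]\centering\small
\begin{tabular}{ccc|ccc}
$r$&$\psi^*$&$\chi$&$\Psi(\psi^*)$&$\Psi^+(\chi)$&$Z\le$\\\hline
1.00&$-0.73917$&$-0.739$&$-0.00041$&0&$-0.00040$\\
0.95&$-0.75282$&$-0.725$&$-0.02639$&0.02726&$-0.00049$\\
0.90&$-0.76769$&$-0.709$&$-0.05392$&0.05931&$-0.00053$\\
0.85&$-0.78266$&$-0.692$&$-0.08077$&0.09428&$-0.00062$\\
0.80&$-0.79756$&$-0.674$&$-0.10660$&0.13229&$-0.00076$\\
0.75&$-0.81221$&$-0.655$&$-0.13107$&0.17346&$-0.00096$\\
0.70&$-0.82636$&$-0.635$&$-0.15375$&0.21793&$-0.00118$\\
0.65&$-0.83973$&$-0.614$&$-0.17419$&0.26581&$-0.00140$\\
0.60&$-0.85090$&$-0.593$&$-0.19043$&0.31485&$-0.00151$\\
0.55&$-0.86350$&$-0.568$&$-0.20770$&0.37470&$-0.00160$\\
0.50&$-0.87680$&$-0.539$&$-0.22467$&0.44600&$-0.00166$\\
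0.45&$-0.88000$&$-0.516$&$-0.22856$&0.50392&$-0.00178$
\end{tabular}
\caption{The choice of $\psi^*$ for $r\ge0.45$. The first three columns are exact.}\label{tab:centre}
\end{table}

Between consecutive rows, interpolate $\psi^*$ and $\chi$ linearly in $r$. Concavity of $s(r)$ preserves the inequality $-\psi^*-s\le\chi$. The functions $\Psi$ and $\Psi^+$ are convex and nondecreasing on $[\psi_0,0]$. Hence $Z$ exceeds its linear interpolant by at most $0.05/4$ times the difference between the two values of $\Psi^+(\chi)$. For every pair of consecutive rows this error is smaller than both tabulated values of $|Z|$. For the first pair, for example, it is less than $0.00035$. This proves~\eqref{eq:C}.

Finally, \eqref{eq:pos} gives $-\Psi(\psi^*)\le\Gamma(\psi^*)$, so~\eqref{eq:F} holds at $\psi=\psi^*$. For $\psi\ge\psi^*$, as long as $\Psi(-\psi-s)>0$ we have $-0.739<-\psi-s<0$. There the derivative of $\Gamma(\psi)-r\Psi(-\psi-s)$ is at least
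\[
-0.828+0.45\,\Psi'(-0.739)>-0.828+0.45\cdot1.92>0 .
\]
Once $\Psi^+(-\psi-s)=0$, inequality~\eqref{eq:F} is trivial. This completes the proof of Lemma~\ref{lem:gamma}.\qed

\end{document}
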